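\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\ta}{{\mathtt a}}
\newcommand{\tb}{{\mathtt b}}
\newcommand{\tc}{{\mathtt c}}
\newcommand{\td}{{\mathtt d}}
\newcommand{\CalX}{{\mathcal X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{Cantor Sets in the Spectra of Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convolution operators on finitely generated groups and the question whether
they can have Cantor spectrum. We construct a solvable group and a self-adjoint element of
its integral group ring whose spectrum is a Cantor set of zero Lebesgue measure. We also
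construct a Cayley graph whose spectrum is the disjoint union of such a Cantor set and one
interval; for solvable groups, an interval is unavoidable. The proof places a
Schr\"odinger operator over a subshift satisfying Boshernitzan's condition inside the
regular representation, by means of an aperiodic Turing machine, and then uses uniformity
of the associated cocycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group. An element $T=\sum_g T_g\, g$ of the group ring
$\C[\Gamma]$ acts on $\ell^2(\Gamma)$ by left convolution, and its trace is $\tau(T)=T_1$.
If $T$ is self-adjoint, its spectral measure $\mu_T$ is the probability measure on $\R$
with moments $\tau(T^n)$. The spectrum $\sigma(T)$ is the support of $\mu_T$, because the
right translations commute with $T$ and have $\delta_1$ as a cyclic vector.

If $S$ is a finite symmetric generating set with $1\notin S$, then $M_S=\sum_{s\in S}s$ is
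the adjacency operator of the Cayley graph of $(\Gamma,S)$. Its spectrum and spectral
measure are called the spectrum and the spectral measure of this graph. The Laplacian and
the Markov operator of the simple random walk are affine functions of $M_S$.

Little is known about the shapes these spectra can have. For Schreier graphs, Cantor
spectrum was found by Bartholdi and Grigorchuk \cite{BG}, and Grigorchuk, Lenz, and
Nagnibeda \cite{GLN} obtained it from operators over subshifts. These results concern
quasi-regular representations, and they leave the following open.

\medskip

\noindent\textbf{The Cantor Spectrum Problem.} Can Cantor spectrum occur in the regular
representation of a finitely generated group? In particular, can the spectrum of a Cayley
graph be a Cantor set?

\medskip

The second question is the form in which the problem is usually stated; see
\cite{GNP,GS}. The closest result we know is due to Grigorchuk and Simanek \cite{GS}. They
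gave the first Cayley graph with infinitely many spectral gaps, and its spectrum consists
of an interval and a convergent sequence of isolated points. Grabowski and Vir\'ag
\cite{GV} found singular continuous spectral measures for weighted walks on the
lamplighter group, using a random Schr\"odinger operator whose spectrum is a finite union
of intervals.

We answer the first question affirmatively, and we come within one interval of an
affirmative answer to the second.

\begin{theorem}\label{ring}
There are a finitely generated solvable group $G$ and a self-adjoint $T\in\Z[G]$ such that
$\sigma(T)$ is a Cantor set of zero Lebesgue measure. Apart from one atom, $\mu_T$ is purely
singular continuous.
\end{theorem}

\begin{theorem}\label{cayley}
There is a Cayley graph of a finitely generated solvable group whose spectrum is the
disjoint union of an interval and a Cantor set $C$ of zero Lebesgue measure. The
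restriction of its spectral measure to $C$ is purely singular continuous and has
support $C$.
\end{theorem}

In particular, the spectrum of a Cayley graph can have uncountably many connected
components. We show at the end of the paper that the group may be taken finitely presented
instead of solvable, and that with weights on the generators the interval can be made
arbitrarily short and of arbitrarily small spectral measure. We also show that for an
infinite solvable group there is always an interval, so that Theorem~\ref{cayley} is
optimal in this class. We do not decide whether some other group has a Cayley graph whose
entire spectrum is a Cantor set.

The Cantor set comes from the mechanism of Damanik and Lenz \cite{DL,DL2}: Boshernitzan's
condition makes the transfer matrix cocycles uniform, the spectrum is then the zero set of
the Lyapunov exponent, and Kotani theory shows that this set is null. The obstacle to
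using it on a group is the following. In the regular representation of a lamplighter-type
group, \emph{all} configurations of a full shift contribute to the spectrum, and the
periodic ones tend to produce bands. We therefore replace the shift by a Turing machine
that is aperiodic on every tape. Our machine is a version of the SMART machine of
Cassaigne, Ollinger, and Torres-Avil\'es \cite{COT}. The idea of encoding computations in
group rings is due to Austin \cite{A} and Grabowski \cite{Gr}, who built on the lamplighter
computation of Grigorchuk and \.Zuk \cite{GZ} and used finite computations to produce
eigenvalues. Here no computation ever stops, and a central extension allows the machine to
write on every tape.

\section{A Turing Machine Satisfying Boshernitzan's Condition}

A subshift $\Omega$ over a finite alphabet satisfies Boshernitzan's condition if it is
minimal and there are an ergodic probability measure $\nu$, a constant $c>0$, and integers
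$\ell_n\to\infty$ such that $\nu([w])\ge c/\ell_n$ for every word $w$ of length $\ell_n$
occurring in $\Omega$. Here $[w]$ is the cylinder set of $w$. In this section we obtain
such a subshift from a machine. Minimality and the substitutive structure of the SMART
machine were proved in \cite{COT}; we give full proofs in the form we need.

A configuration consists of a state $Q\in\{\sA,\sB\}$ and a tape
$(x_n)\in\{0,1,2\}^\Z$. We write it as $uQv$, with $u=\cdots x_{-1}x_0$ and
$v=x_1x_2\cdots$. A bar denotes reversal, and in this section $s$ always stands for a
nonzero symbol. Define a map $F$ on configurations by
\begin{equation}\label{rules}
\begin{aligned}
u\,\sA\,0\,v&\mapsto \bar v\,1\,\sA\,\bar u, &\qquad
u\,\sB\,0\,v&\mapsto u\,2\,\sA\,v,\\
u\,\sA\,s\,v&\mapsto \bar v\,s\,\sB\,\bar u, &
u\,\sB\,1\,v&\mapsto u\,0\,\sA\,v,\\
&& u\,\sB\,2\,v&\mapsto \bar v\,0\,\sB\,\bar u.
\end{aligned}
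\end{equation}
Thus the machine rewrites its state and the symbol $x_1$, and then either shifts or
reflects the tape. Each of the six possible pairs $(x_0,Q)$ occurs exactly once on the
right-hand sides. Hence $F$ is a homeomorphism.

We divide the configurations into four classes:
$$
\ta:\ Q=\sA,\ x_0\ne0;\qquad \tb:\ Q=\sB,\ x_1\ne0;\qquad
\tc:\ Q=\sA,\ x_0=0;\qquad \td:\ Q=\sB,\ x_1=0.
$$
The itinerary of a configuration $x$ is the sequence of the classes of $F^nx$, $n\in\Z$.
Consider the substitution
$$
\xi(\ta)=\mathtt{aabc},\qquad \xi(\tb)=\mathtt{dabb},\qquad \xi(\tc)=\tc,\qquad
\xi(\td)=\td.
$$

\begin{lemma}\label{L21}
Every itinerary is a shift of the image under $\xi$ of an itinerary.
\end{lemma}

\begin{proof}
Let $\Phi$ insert a zero next to the state, as follows: $\Phi(uQv)=u\,0\,Q\,v$ on class
$\tc$, and $\Phi(uQv)=u\,Q\,0\,v$ on the other classes. Directly from \eqref{rules},
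\begin{equation}\label{onestep}
\begin{aligned}
F(u\,0\,\sA\,v)&=\Phi F(u\,\sA\,v),\\
F(u\,0\,\sB\,s\,v)&=\Phi F(u\,\sB\,s\,v),\\
F(u\,\sB\,0\,0\,v)&=\Phi F(u\,\sB\,0\,v).
\end{aligned}
\end{equation}
Moreover, $F$ maps
\begin{gather}
u\,s\,\sA\,0\,v\ \mapsto\ \bar v\,1\,\sA\,s\,\bar u\ \mapsto\ u\,s\,\sB\,1\,v\ \mapsto\
u\,s\,0\,\sA\,v, \label{movea}\\
u\,\sB\,0\,s\,v\ \mapsto\ u\,2\,\sA\,s\,v\ \mapsto\ \bar v\,s\,\sB\,2\,\bar u\ \mapsto\
u\,0\,\sB\,s\,v. \label{moveb}
\end{gather}
The classes in \eqref{movea} spell $\xi(\ta)$, and those in \eqref{moveb} spell $\xi(\tb)$.

Put $r(x)=4$ if $x$ has class $\ta$ or $\tb$, and $r(x)=1$ otherwise. By
\eqref{onestep}--\eqref{moveb}, we have $F^{r(x)}\Phi x=\Phi Fx$, and the classes of
$F^j\Phi x$, $0\le j<r(x)$, spell the image under $\xi$ of the class of $x$. Therefore the
itinerary of $\Phi x$ is the image under $\xi$ of the itinerary of $x$.

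It remains to see that every configuration has the form $F^j\Phi x$. This holds for all
configurations in \eqref{movea} and \eqref{moveb}, and for $u\,0\,0\,\sA\,v$ and
$u\,\sB\,0\,0\,v$. These are the configurations that show one of the patterns
$$
s\sA0,\quad 1\sA s,\quad 2\sA s,\quad s0\sA,\quad 00\sA,\qquad
\sB0s,\quad \sB00,\quad 0\sB s,\quad s\sB1,\quad s\sB2,
$$
and this list is exhaustive.
\end{proof}

It will be convenient to have as many states as tape symbols. We add a waiting state
$\sW$ and define $\widehat F$ by \eqref{rules}, with $\sB$ replaced by $\sW$ on the
right-hand sides, together with the rule $u\,\sW\,v\mapsto u\,\sB\,v$. Identify
$\sA,\sB,\sW$ with $0,1,2$ and store the state at an extra site $*$. Then $\widehat F$ is a
homeomorphism of
$$
\CalX=(\Z/3\Z)^I,\qquad I=\Z\cup\{*\}.
$$
Let $V:\CalX\to\{0,1\}$ be the indicator function of the state $\sA$, and let
$$
\Omega=\big\{(V(\widehat F^nx))_{n\in\Z}:x\in\CalX\big\}\subset\{0,1\}^\Z .
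$$
This is a subshift. Its elements are the shifts of the images of the itineraries under
the map $\theta$ given by $\theta(\ta)=\theta(\tc)=1$ and $\theta(\tb)=\theta(\td)=00$.

\begin{prop}\label{bosh}
The subshift $\Omega$ satisfies Boshernitzan's condition and contains no periodic
sequence. In particular, $\widehat F$ has no periodic point.
\end{prop}

\begin{proof}
By \eqref{rules}, in an itinerary $\ta$ is followed by $\ta$ or $\tb$; $\tb$ is followed by
$\tb$, $\tc$, or $\td$; $\tc$ is followed by $\ta$ or $\td$; and $\td$ is followed by $\ta$.
So the word that leads from one letter in $\{\ta,\tb\}$ to the next such letter is one of
\begin{equation}\label{links}
\mathtt{aa},\quad\mathtt{ab},\quad\mathtt{bb},\quad\mathtt{bca},\quad\mathtt{bcda},\quad
\mathtt{bda}.
\end{equation}
Each of these words occurs in $\xi^2(\ta)=\mathtt{aabc\,aabc\,dabb\,c}$ or in
$\xi^2(\tb)=\mathtt{d\,aabc\,dabb\,dabb}$, and hence in both $\xi^3(\ta)$ and $\xi^3(\tb)$.

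Call $\xi^n(\ta)$ and $\xi^n(\tb)$ the $n$-blocks. They have a common length $\ell_n$, with
$\ell_0=1$ and $\ell_{n+1}=3\ell_n+1$. By Lemma~\ref{L21}, every itinerary is, for every
$n$, a concatenation of $n$-blocks separated by at most two letters. A subword of length at
most $\ell_n$ lies in the image under $\xi^n$ of one of the words \eqref{links}.
Consequently it occurs in both $(n+3)$-blocks.

Now let $w$ be a word of length $\ell_n$ occurring in $\Omega$. By the above, $w$ occurs in
the image under $\theta$ of either $(n+3)$-block. Such an image is contained in every word
of $\Omega$ of length $4\ell_{n+3}+3$, and $4\ell_{n+3}+3\le163\,\ell_n$. Thus $\Omega$ is
minimal, and $\nu([w])\ge1/(163\,\ell_n)$ for every invariant probability measure $\nu$.

Suppose that some $\omega\in\Omega$ is periodic, with least period $q$. If a square $ww$
with $|w|\ge q$ occurs in $\omega$, then $q$ divides $|w|$. Since $\mathtt{aa}$ and
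$\mathtt{bb}$ appear in \eqref{links}, the squares of $\theta\xi^n(\ta)$ and
$\theta\xi^n(\tb)$ occur in $\omega$. So $q$ divides their lengths $\alpha_n$ and $\beta_n$
for all large $n$. As $\alpha_{n+1}=2\alpha_n+\beta_n+1$, we get $q=1$. This is impossible,
because $\omega$ contains both symbols.
\end{proof}

\section{Uniform Cocycles and Zero-Measure Spectrum}

Boshernitzan's condition implies unique ergodicity \cite{B}. Let $\nu$ be the invariant
probability measure on $\Omega$. For $\omega\in\Omega$, consider
$$
(H_\omega\psi)(n)=\psi(n+1)+\psi(n-1)+\omega_n\psi(n)
$$
on $\ell^2(\Z)$. By minimality, the spectrum $\Sigma$ of $H_\omega$ is the same for all
$\omega$. The density of states measure $\kappa$ is defined by
\begin{equation}\label{dos}
\int E^n\,d\kappa(E)=\int_\Omega\langle\delta_0,H_\omega^n\delta_0\rangle\,d\nu(\omega),
\qquad n\ge0 .
\end{equation}
It has no atoms and its support is $\Sigma$; see, for example, \cite{DF}.

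For $E\in\R$, the Schr\"odinger cocycle is the locally constant map
$$
A_E:\Omega\to\mathrm{SL}(2,\R),\qquad
A_E(\omega)=\begin{pmatrix}E-\omega_0&-1\\1&0\end{pmatrix}.
$$
Write $A_E(n,\omega)$ for the product of its values along the first $n$ points of the orbit
of $\omega$. The Lyapunov exponent $\gamma(E)$ is the almost sure limit of
$\frac1n\log\|A_E(n,\omega)\|$. The cocycle is uniform if this convergence holds uniformly
on all of $\Omega$.

\begin{prop}\label{cantor}
The set $\Sigma$ is a Cantor set of zero Lebesgue measure, and $0\in\Sigma$. The measure
$\kappa$ is purely singular continuous.
\end{prop}

\begin{proof}
We follow \cite{DL,DL2}. Over a minimal and uniquely ergodic subshift,
$$
\Sigma=\{E:\gamma(E)=0\}\cup\{E:A_E\text{ is not uniform}\};
$$
see \cite{L}. Over a subshift satisfying Boshernitzan's condition, every locally constant
$\mathrm{SL}(2,\R)$ cocycle is uniform \cite[Theorem~1]{DL}. So, by
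Proposition~\ref{bosh}, $\Sigma$ is the zero set of $\gamma$. For an ergodic potential that
takes finitely many values and is not periodic, this set has zero Lebesgue measure by
Kotani's theorem \cite{K}. Since $\kappa$ has no atoms, it is purely singular continuous,
and its support $\Sigma$ has no isolated points.

Every $\omega\in\Omega$ is a concatenation of the words $00$ and $1$. At $E=0$, their
transfer matrices are
$$
\begin{pmatrix}0&-1\\1&0\end{pmatrix}^2=-\mathrm{Id}\qquad\text{and}\qquad
\begin{pmatrix}-1&-1\\1&0\end{pmatrix},
$$
and the second matrix has order three. Hence $A_0(n,\omega)$ is bounded and $\gamma(0)=0$.
\end{proof}

\section{A Realization of the Machine in a Group Ring}

Let $D$ be the infinite dihedral group of the maps $n\mapsto\pm n+k$ of $\Z$, acting on $I$
with $*$ fixed. Let
$$
\Lambda=\Big(\bigoplus_{i\in I}\langle X_i\rangle\Big)\rtimes D,\qquad
N=\langle\zeta\rangle\times\bigoplus_{i\in I}\langle Z_i\rangle,
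$$
where $X_i$, $Z_i$, and $\zeta$ have order three and $D$ permutes the indices. Let $\Lambda$
act on the abelian group $N$ by fixing $\zeta$ and by
$$
X_iZ_iX_i^{-1}=\zeta^{-1}Z_i,\qquad X_iZ_jX_i^{-1}=Z_j\quad(j\ne i),\qquad
dZ_id^{-1}=Z_{d(i)}\quad(d\in D).
$$
Our group is
$$
G=N\rtimes\Lambda .
$$
It is solvable, $\zeta$ is central, and $G$ is generated by $D$ and $X_0,X_*,Z_0,Z_*$. We
will use the central projections
$$
p=\tfrac13(1+\zeta+\zeta^2),\qquad e=1-p .
$$

The group $\Lambda$ also acts on $\CalX$: the element $X_i$ adds $1$ to the coordinate $i$,
and $(dx)_{d(i)}=x_i$ for $d\in D$. This action preserves the uniform product measure
$\lambda$ on $\CalX$.

\begin{lemma}\label{L41}
There is a $*$-homomorphism $J$ from the algebra of locally constant functions on $\CalX$
to $\C[N]$ such that $J(1)=e$ and, for all $g\in\Lambda$,
\begin{gather}
g\,J(f)\,g^{-1}=J(f\circ g^{-1}), \label{covariance}\\
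\tau(J(f))=\tfrac23\int f\,d\lambda,\qquad \tau(g\,J(f))=0\quad\text{if }g\ne1.
\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
For $i\in I$ and $a\in\Z/3\Z$, put
\begin{equation}\label{proj}
P_{i,a}=\frac e3\sum_{k=0}^2(\zeta^{-a}Z_i)^k .
\end{equation}
These are commuting orthogonal projections. Since $e(1+\zeta+\zeta^2)=0$, we have
$P_{i,0}+P_{i,1}+P_{i,2}=e$, so the three summands are mutually orthogonal. Hence there is
a $*$-homomorphism $J$ that sends the indicator function of $\{x_i=a\}$ to $P_{i,a}$.

We have $dP_{i,a}d^{-1}=P_{d(i),a}$ and $X_iP_{i,a}X_i^{-1}=P_{i,a+1}$, while $X_i$
commutes with $P_{j,a}$ for $j\ne i$. This gives \eqref{covariance}. In a product of $n$
projections \eqref{proj} with distinct indices $i$, only the terms with $k=0$ contribute to
the trace, which is therefore $3^{-n}\tau(e)=\frac23\,3^{-n}$. The last assertion holds
because $J(f)$ is supported in $N$.
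\end{proof}

Partition $\CalX$ into nine cylinder sets $Y$ according to the values of $x_*$ and $x_1$.
On each of them, $\widehat F$ adds constants to these two coordinates and then applies one
of the elements $n\mapsto n-1$, $n\mapsto1-n$, $n\mapsto n$ of $D$. So $\widehat F$ agrees on
$Y$ with some $g_Y\in\Lambda$. In particular, $\widehat F$ preserves $\lambda$. Define
$$
U=\sum_Yg_Y\,J(1_Y),\qquad H=U+U^*+J(V).
$$

\begin{prop}\label{moments}
The element $H$ is self-adjoint, $H=eH$, and $27H\in\Z[G]$. Moreover,
$$
\tau(eH^n)=\tfrac23\int E^n\,d\kappa(E),\qquad n\ge0,
$$
and the restriction of $H$ to $e\,\ell^2(G)$ has spectrum $\Sigma$.
\end{prop}

\begin{proof}
The first assertions follow from \eqref{proj}, since $J(1_Y)$ has the form
$P_{*,a}P_{1,b}$ and $J(V)=P_{*,0}$. The sets $Y$ partition $\CalX$, and so do their images
$g_YY=\widehat F(Y)$. Thus \eqref{covariance} gives
\begin{equation}\label{relations}
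U^*U=UU^*=e,\qquad U\,J(f)\,U^*=J(f\circ\widehat F^{-1}).
\end{equation}
We interpret $U^0$ as $e$ and $U^{-1}$ as $U^*$.

For $k\ne0$, the same identity shows that $U^k$ is a finite sum of terms $g\,J(1_{Y'})$,
where $Y'$ is a nonempty clopen set on which $\widehat F^k$ agrees with $g\in\Lambda$. By
Proposition~\ref{bosh}, $g\ne1$ in each term. Hence, by \eqref{trace},
\begin{equation}\label{offdiag}
\tau(U^kJ(f))=0,\qquad k\ne0 .
\end{equation}

Using \eqref{relations}, expand $eH^n=\sum_kU^kJ(f_{n,k})$ with locally constant functions
$f_{n,k}$. For $x\in\CalX$, the relations \eqref{relations} are also satisfied on
$\ell^2(\Z)$ by the shift $\delta_j\mapsto\delta_{j+1}$ in place of $U$, and by
multiplication by $(f(\widehat F^jx))_j$ in place of $J(f)$. Under this replacement $H$
becomes $H_\omega$ with $\omega=(V(\widehat F^jx))_j$. The same expansion therefore shows
that $\langle\delta_0,H_\omega^n\delta_0\rangle=f_{n,0}(x)$. The image of $\lambda$ under
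$x\mapsto\omega$ is shift-invariant, so it equals $\nu$. By \eqref{trace},
\eqref{offdiag}, and \eqref{dos},
$$
\tau(eH^n)=\tfrac23\int f_{n,0}\,d\lambda=\tfrac23\int E^n\,d\kappa(E).
$$
Finally, $e\delta_1$ is cyclic for the right translations on $e\,\ell^2(G)$. So the
spectrum of $H$ on this space is the support of $\kappa$, which is $\Sigma$.
\end{proof}

\noindent\textit{Remark.} The central element is what lets the machine write. If $\zeta$
were trivial, $X_i$ would commute with $Z_i$ and could not change the symbol that $Z_i$
reads.

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{ring}]
Take $T=27H$. Since $H$ vanishes on the range of $p$, Proposition~\ref{moments} gives
$\mu_H=\frac13\delta_0+\frac23\kappa$. By Proposition~\ref{cantor}, $\kappa$ is purely
singular continuous and $\sigma(H)=\Sigma\cup\{0\}=\Sigma$ is a Cantor set of zero Lebesgue
measure.
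\end{proof}

To pass to a Cayley graph, we have to make all coefficients equal to $0$ or $1$. This
creates additional spectrum, and we arrange for it to fill a single interval.

\begin{prop}\label{graph}
Let $\Gamma$ be a finitely generated group that contains $G$ and in which $\zeta$ is
central. Then, for all large $k$, the group $\Gamma\times\Z\times(\Z/2\Z)^k$ has a Cayley
graph whose spectrum is the disjoint union of an interval and a translate $C$ of
$27\Sigma$. On $C$, the spectral measure is a positive multiple of the corresponding affine
image of $\kappa$.
\end{prop}

\begin{proof}
Traces are unchanged when $G$ is enlarged, so Proposition~\ref{moments} remains valid on
$\ell^2(\Gamma)$. As no $g_Y$ is trivial, the part of $H$ supported in $\langle\zeta\rangle$
is the term $e/3$ of $P_{*,0}$. Thus $T_0=27H-9e$ has integer coefficients, is supported
outside $\langle\zeta\rangle$, and satisfies $eT_0=T_0$.

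Choose a finite symmetric generating set $R$ of $\Gamma$ that contains the support of
$T_0$, is a union of cosets of $\langle\zeta\rangle$, and is disjoint from
$\langle\zeta\rangle$. Then $e\sum_{g\in R}g=0$. Adding a large multiple of $\sum_{g\in R}g$
to $T_0$, we obtain positive integers $t_g=t_{g^{-1}}$, $g\in R$, with
\begin{equation}\label{positive}
e\sum_{g\in R}t_g\,g=27H-9e .
\end{equation}
Put $c=\sum_{g\in R}t_g$. Let $K=(\Z/2\Z)^k$ and let $K'$ be a subgroup of index $8$, where
$k$ is so large that $m=|K'|>2c$. Choose subsets $K_g=K_{g^{-1}}$ of $K$ with $|K_g|=t_g$.
We write $K$ multiplicatively, let $z$ generate the factor $\Z$, and define
\begin{align*}
S={}&\{gy: g\in R,\ y\in K_g\}\ \cup\ \{\zeta^{\pm1}y:y\in K\}\\
&\cup\ \{\zeta^jz^ny: j=0,1,2,\ n=\pm1,\pm2,\ y\in K'\}.
\end{align*}
The three sets are disjoint and symmetric, and none contains the identity. The second one
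generates $\langle\zeta\rangle\times K$, so $S$ generates the whole group.

Decompose $\ell^2$ according to the characters $\chi$ of $K$ and the projections $e$ and
$p$. On the subspace belonging to $\chi$,
$$
M_S=B_\chi+8m\,\varepsilon_\chi\,(\zeta+\zeta^{-1})+3m\,\varepsilon'_\chi\,p\,L,
$$
where
$$
B_\chi=\sum_{g\in R}\Big(\sum_{y\in K_g}\chi(y)\Big)g,\qquad L=z+z^{-1}+z^2+z^{-2}.
$$
Here $\varepsilon_\chi=1$ if $\chi$ is trivial, $\varepsilon'_\chi=1$ if $\chi$ is trivial on
$K'$, and these numbers are $0$ otherwise. Note that $\|B_\chi\|\le c$ and
$\sigma(L)=[-\frac94,4]$. Also, $\zeta+\zeta^{-1}$ acts as $-1$ on the range of $e$ and as $2$
on the range of $p$. Since $B_\chi$ and $L$ act on different tensor factors, their spectra
add. There are four cases.
\begin{itemize}
\item[(i)] Range of $e$, with $\chi$ trivial. By \eqref{positive}, the operator is
$27H-9-8m$. Its spectrum is $C=27\Sigma-9-8m$, and $C\subset[-8m-c,-8m+c]$.
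\item[(ii)] Range of $p$, with $\chi$ trivial. The spectrum is the sum of
$[\frac{37}4m,28m]$ and a nonempty compact subset of $[-c,c]$.
\item[(iii)] Range of $p$, with $\chi$ one of the seven nontrivial characters that are
trivial on $K'$. The spectrum is the sum of $[-\frac{27}4m,12m]$ and a nonempty compact
subset of $[-c,c]$.
\item[(iv)] In all remaining cases the spectrum lies in $[-c,c]$.
\end{itemize}
Since $m>2c$, each set in (ii) and (iii) is an interval containing $10m$, and those in
(iii) contain $[-c,c]$. So the sets in (ii)--(iv) together form one interval. Its left
endpoint is at least $-\frac{27}4m-c$, which exceeds $-8m+c$. Hence it is disjoint from $C$.

Only case (i) contributes to the spectral measure on $C$. By Proposition~\ref{moments},
this contribution is $\frac{2}{3|K|}$ times the image of $\kappa$ under
$E\mapsto27E-9-8m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cayley}]
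Apply Proposition~\ref{graph} with $\Gamma=G$, and use Proposition~\ref{cantor}.
\end{proof}

\section{Further Examples and the Role of the Interval}

In this section we vary the construction in two ways, and we explain why an interval has
to appear in Theorem~\ref{cayley}.

The group $G$ is recursively presented. By a theorem of Ould Houcine \cite{O}, every
finitely generated, recursively presented group embeds in a finitely presented group with
the same center. Applying Propositions~\ref{moments} and~\ref{graph} to such an overgroup
of $G$, we see that Theorems~\ref{ring} and~\ref{cayley} also hold with ``finitely
presented'' in place of ``solvable''.

Next we allow weights. By a random walk on $\Gamma$ we mean a symmetric probability
measure whose support is a finite generating set, regarded as an element of $\R[\Gamma]$.

\begin{theorem}\label{walk}
For every $\varepsilon>0$, there is a random walk on a finitely generated solvable group
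whose spectrum is the disjoint union of an interval contained in $[1-\varepsilon,1]$ and a
Cantor set $C$ of zero Lebesgue measure. Its spectral measure gives mass greater than
$1-\varepsilon$ to $C$ and is purely singular continuous there.
\end{theorem}

\begin{proof}
We work in $G^k\times\langle z\rangle$, where $z$ has infinite order and
$3^{-k}<\varepsilon$. Let $H_j,p_j,e_j$ be the copies of $H,p,e$ in the $j$-th factor, and
put
$$
P=p_1\cdots p_k,\qquad \widetilde H=\sum_{j=1}^kp_1\cdots p_{j-1}H_j .
$$
The central projections $p_1\cdots p_{j-1}e_j$ are mutually orthogonal and add up to $1-P$,
and $\widetilde H$ acts as $H_j$ on the range of the $j$-th one. So $P\widetilde H=0$, and
$\widetilde H$ has spectrum $\Sigma$ and spectral measure $(1-3^{-k})\kappa$ on the range of
$1-P$.

Let $\mu_0$ be a random walk on $G^k$ whose support contains that of $\widetilde H$. Fix
$0<\eta<\min(\varepsilon,\frac12)/6$ and set
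$$
\mu=\delta\widetilde H+P\big(1-3\eta+\eta\mu_0+\eta(z+z^{-1})\big).
$$
For small $\delta>0$, all coefficients of $\mu$ are nonnegative and its support generates
the group. The coefficients add up to $1$, because the trivial representation sends $P$ to
$1$ and $\widetilde H$ to $0$. Thus $\mu$ is a random walk.

On the range of $1-P$, the spectrum of $\mu$ is $C=\delta\Sigma$. On the range of $P$, it is
the sum of $[1-5\eta,1-\eta]$ and a nonempty compact subset of $[-\eta,\eta]$. This is an
interval contained in $[1-6\eta,1]$, and it is disjoint from $C$ for small $\delta$.
Proposition~\ref{cantor} completes the proof.
\end{proof}

The last statement is a standard consequence of amenability, and we include the argument
for completeness. It applies to every infinite finitely generated solvable group: the last
term of the derived series that has finite index is finitely generated and has infinite
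abelianization.

\begin{prop}\label{interval}
Suppose that $\Gamma$ is amenable and has a subgroup of finite index that maps onto $\Z$.
Then the spectrum of every random walk on $\Gamma$ contains an interval $[a,1]$ with $a<1$.
\end{prop}

\begin{proof}
Let $h:\Gamma_0\to\Z$ be onto, where $\Gamma_0$ has finite index, and let $\mu$ be a random
walk. The representations $\pi_t$ induced from the characters $\exp(ith)$ act on a fixed
finite-dimensional space and depend continuously on $t$. So the largest eigenvalue $a(t)$
of $\pi_t(\mu)$ is continuous, and $a(0)=1$. If $a(t)=1$, then a corresponding eigenvector
is fixed by the support of $\mu$, and hence by $\Gamma$. By Frobenius reciprocity,
$\exp(ith)$ is then trivial. Thus $a(\pi)<1$. As $\Gamma$ is amenable, each $\pi_t$ is
weakly contained in the regular representation, and therefore
$[a(\pi),1]\subset\sigma(\mu)$.
\end{proof}

\end{document}
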